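\documentclass{amsart}

\usepackage{amssymb}
\usepackage{bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof for threshold odd solutions to NLS]{A short proof of scattering and blow-up for threshold odd solutions to the nonlinear Schr\"{o}dinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafson and Inui studied odd solutions of the focusing $L^2$-supercritical Schr\"{o}dinger equation on the line that carry the mass and energy of two ground states. They proved scattering when the virial functional is positive, and blow-up when it is negative and the variance is finite. We give a short direct proof of their theorem. The sharp Gagliardo--Nirenberg inequality, applied after a change of variables, makes an interaction virial functional monotone up to and including the threshold. No profile decomposition, modulation analysis or spectral information is needed, and solutions below the threshold are covered at the same time.
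\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix $p>5$. This paper concerns the Cauchy problem
\begin{align}
\label{NLS}
\tag{NLS}
	i\partial_t u+\partial_x^2u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R).
\end{align}
It has a unique maximal solution $u\in C(I;H^1)\cap C^1(I;H^{-1})$, which conserves the mass and the energy
\begin{align*}
	M(u):=\|u\|_{L^2}^2,\qquad
	E(u):=\frac12\|\partial_xu\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\end{align*}
If an endpoint of $I$ is finite, then $\|\partial_xu(t)\|_{L^2}$ diverges there and we say that $u$ \emph{blows up}; see \cite{Caz03}. We say that $u$ \emph{scatters} as $t\to\pm\infty$ if $e^{-it\partial_x^2}u(t)$ has a limit in $H^1$. By uniqueness, odd data give odd solutions.

Let $Q$ be the ground state, that is, the positive even $H^1$ solution of $-Q''+Q=Q^p$. Put
\begin{align*}
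	K(u):=\|\partial_xu\|_{L^2}^2-\frac{p-1}{2(p+1)}\|u\|_{L^{p+1}}^{p+1},
	\qquad
	\sigma:=\frac{p+3}{p-5}.
\end{align*}
When $E(u_0)M(u_0)^\sigma<E(Q)M(Q)^\sigma$, the sign of the virial functional $K(u_0)$ decides whether the solution scatters. This is due to Fang, Xie and Cazenave \cite{FXC11} and to Akahori and Nawa \cite{AkNa13}. In the case of equality there are also solutions that converge to the ground state. The dynamics at that level were classified by Duyckaerts and Roudenko \cite{DuRo10} for the 3d cubic equation, and by Campos, Farah and Roudenko \cite{CFR22} in all dimensions. An odd solution needs two copies of $Q$ to concentrate, and Inui showed that the threshold rises accordingly.

\begin{theorem*}[\cite{Inui17}]
Suppose that $u_0$ is odd and $E(u_0)M(u_0)^\sigma<2^{1+\sigma}E(Q)M(Q)^\sigma$. The solution scatters in both time directions when $K(u_0)\geq0$, and it is unbounded in $H^1$ when $K(u_0)<0$.
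\end{theorem*}

Gustafson and Inui \cite{GuIn22} then settled the odd threshold itself; a summary appears in \cite{Inui26}. Their argument, which is the only one we know, follows the scheme of Duyckaerts, Landoulsi and Roudenko \cite{DLR22}. It combines a profile decomposition, long time perturbation theory, the scattering theorems above, the classification in \cite{CFR22}, the coercivity of the linearized operator, and a modulation analysis near $Q(\cdot-y)-Q(\cdot+y)$. Our aim is to prove their theorem with none of these tools.

\subsection{Main result}

Let $H^1_{\odd}(\R)$ be the subspace of odd functions in $H^1(\R)$.

\begin{theorem}
\label{main}
Suppose that $u_0\in H^1_{\odd}(\R)\setminus\{0\}$ satisfies
\begin{align}
\label{threshold}
	E(u_0)M(u_0)^\sigma\leq2^{1+\sigma}E(Q)M(Q)^\sigma.
\end{align}
Then $K(u_0)\neq0$, and the solution $u$ of \eqref{NLS} behaves as follows.
\begin{enumerate}
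\item If $K(u_0)>0$, then $u$ is global and scatters as $t\to+\infty$ and as $t\to-\infty$.
\item If $K(u_0)<0$ and $xu_0\in L^2(\R)$, then $u$ blows up at a finite positive time and at a finite negative time.
\end{enumerate}
\end{theorem}

The case of equality in \eqref{threshold} is the main theorem of \cite{GuIn22}. The case of strict inequality costs nothing extra, and it contains the scattering part of Inui's theorem.

\begin{remark}
The arXiv version of \cite{GuIn22} prints $\sigma=(p-3)/(p-5)$. This is a misprint: the scaling reduction there, like ours, requires the value $(p+3)/(p-5)$.
\end{remark}

\begin{remark}
Besides the local theory, the proof quotes only the sharp Gagliardo--Nirenberg inequality with its cases of equality, one Strichartz estimate, and the classical virial identity. They are stated in Section \ref{sec2}.
\end{remark}

\subsection{Idea of proof}

Rescale so that $M(u)=2M(Q)$, and let $s(t)$ be the ratio of $\int_0^\infty|u(t)|^{p+1}dx$ to $\int_\R Q^{p+1}dx$. Then $K(u(t))$ has the sign of $1-s(t)$. The theorem follows from two facts:
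\begin{align}
\label{A}
	&\int_0^\infty|1-s(t)|\,dt=\infty\quad\text{if $u$ exists for all $t\geq0$},
	\\
\label{B}
	&\int_\R s(t)^2(1-s(t))\,dt<\infty\quad\text{if }K(u_0)>0.
\end{align}
For \eqref{A}, note that the mass flux is $O(|1-s|)$. If this were integrable, the mass would stay near the origin, and we would find an optimizer of the Gagliardo--Nirenberg inequality that vanishes on a half-line. Blow-up follows at once from \eqref{A} and the virial identity. Together, \eqref{A} and \eqref{B} force $s(t)\to0$, which gives scattering.

We obtain \eqref{B} from an interaction virial identity on the half-line, in which the virial density carries the weight $W=e^{-|\cdot|/R}*(\1_{(0,\infty)}|u|^2)$. The difficulty at the threshold is that the main term is only of size $1-s$, so the localization error must vanish at the same rate. To achieve this, we apply a weighted Gagliardo--Nirenberg inequality with the weight $W+\tau$ in place of $W$. The constant $\tau$ costs $\tau(1-s)^2$, and it reduces the localization error to $(\tau R^2)^{-1}$. For the best $\tau$, the total error is $O((1-s)/R)$. This step replaces the modulation analysis.

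Several ingredients come from earlier work. Interaction Morawetz estimates originate in \cite{CKSTT04}. Their one-dimensional form is due to Colliander, Grillakis and Tzirakis \cite{CGT09} and to Planchon and Vega \cite{PlVe09}, who also treat Dirichlet boundaries. Dodson and Murphy \cite{DoMu18} used localized versions to avoid concentration compactness below the ground state; see also Dinh \cite{Din20}. Closest to Section \ref{sec3} are two recent papers on the 3d energy-critical equation strictly below the ground state. Su and Zhao \cite{SuZh26} use a convex weight whose second radial derivative is a multiple of our kernel $e^{-r/R}$, and exploit the slow variation of its convolution with the density. Chung and Han \cite{ChHa26} derive weighted forms of the sharp Sobolev inequality by changes of variables. Both papers pass from $u$ to $|u|$, as we do. Bounding the current by the Gagliardo--Nirenberg deficit is an idea of Banica \cite{Ban04}. The integrability of the virial functional in the blow-up argument is used in \cite{DuRo10,GuIn22}. What we have not seen elsewhere is the use of Lemma \ref{weighted} with the shifted weight $W+\tau$ to reach the threshold.

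\subsection{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, and integrals without limits are over $\R$. A prime on a function of $x$ denotes $\partial_x$. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $p$. We set
\begin{align*}
	\alpha:=\frac4{p-1}\in(0,1),\quad
	\gamma:=\frac{p-1}{2(p+1)},\quad
	k:=\|Q'\|_2^2,\quad
	s(g):=\frac{\|g\|_{p+1}^{p+1}}{\|Q\|_{p+1}^{p+1}}.
\end{align*}
To $u\in H^1_{\odd}(\R)$ we attach
\begin{align*}
	f:=\1_{(0,\infty)}|u|,\qquad
	j:=\1_{(0,\infty)}\im(\overline u\,\partial_xu),\qquad
	s:=s(f),
\end{align*}
together with the function $v$ that equals $j/f$ where $f>0$ and vanishes elsewhere. Since $u(0)=0$, we have $f\in H^1(\R)$. Since $\partial_xu=0$ almost everywhere on $\{u=0\}$, we have
\begin{align}
\label{polar}
	j=fv,\qquad \1_{(0,\infty)}|\partial_xu|^2=(f')^2+v^2\quad\text{a.e.}
\end{align}
For a solution $u(t)$, these quantities are written $f(t)$, $j(t)$, $s(t)$ and $v(t)$.

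\section{Preliminaries}
\label{sec2}

\subsection{Variational argument}

\subsubsection{Reduction by scaling}

Replacing $u$ by the solution $\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$ multiplies $M$ by $\lambda^{-(p-5)/(p-1)}$, and multiplies $E$ and $K$ by $\lambda^{(p+3)/(p-1)}$. The hypotheses and conclusions of Theorem \ref{main} are unaffected. Hence we may replace \eqref{threshold} by
\begin{align}
\label{ME}
	M(u)=2M(Q),\qquad E(u)\leq2E(Q).
\end{align}
In particular $\|f\|_2=\|Q\|_2$ and $s>0$. Because $\overline{u(-t,x)}$ also solves \eqref{NLS}, it suffices to prove scattering and blow-up forward in time.

\subsubsection{The Gagliardo--Nirenberg deficit}

The Pohozaev identity $K(Q)=0$ gives
\begin{align}
\label{Poh}
	\gamma\|g\|_{p+1}^{p+1}=k\,s(g),\qquad
	\frac2{p+1}\|g\|_{p+1}^{p+1}=\alpha k\,s(g),\qquad
	2E(Q)=(1-\alpha)k.
\end{align}
The sharp Gagliardo--Nirenberg inequality \cite{Nag41,Wei83} states that the quotient $\|g\|_{p+1}^{p+1}\|g\|_2^{-(p+3)/2}\|g'\|_2^{-(p-1)/2}$ is maximized over $H^1(\R)\setminus\{0\}$ exactly by the functions $aQ(\lambda(\cdot-x_0))$, where $a\neq0$, $\lambda>0$ and $x_0\in\R$. Thus
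\begin{align}
\label{GN}
	k\,s(g)^\alpha\leq\|g'\|_2^2\qquad\text{for all }g\in H^1(\R)\text{ with }\|g\|_2=\|Q\|_2,
\end{align}
and the inequality is strict if $g$ has a zero. We shall also use the tangent line inequality for the convex function $s^{\alpha-1}$:
\begin{align}
\label{tangent}
	s^{\alpha-1}\geq1+(1-\alpha)(1-s)\qquad(s>0).
\end{align}

\begin{lemma}
\label{var}
Let $u\in H^1_{\odd}(\R)$ satisfy \eqref{ME}. Then
\begin{gather}
\label{kin}
	\|f'\|_2^2+\|v\|_2^2\leq k(1-\alpha+\alpha s),
	\\
\label{deficit}
	\|f'\|_2^2-ks^\alpha\leq k(1-s)^2,\qquad \|v\|_2^2\leq k(1-s)^2,
	\\
\label{K}
	2k(s^\alpha-s)\leq K(u)\leq2k(1-\alpha)(1-s).
\end{gather}
Moreover $s\neq1$, and $K(u)$ has the same sign as $1-s$.
\end{lemma}

\begin{proof}
By oddness, \eqref{polar} and \eqref{Poh},
\begin{align*}
	E(u)=\|f'\|_2^2+\|v\|_2^2-\alpha ks,\qquad
	K(u)=2\left(\|f'\|_2^2+\|v\|_2^2-ks\right).
\end{align*}
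The first identity and \eqref{ME} give \eqref{kin}. The second, combined with \eqref{GN} and \eqref{kin}, gives \eqref{K}. Multiplying \eqref{tangent} by $s$, we find $1-\alpha+\alpha s-s^\alpha\leq(1-\alpha)(1-s)^2$. So \eqref{kin} yields
\begin{align*}
	\left(\|f'\|_2^2-ks^\alpha\right)+\|v\|_2^2\leq k(1-s)^2.
\end{align*}
The term in parentheses is strictly positive by \eqref{GN}, because $f(0)=0$. This proves \eqref{deficit} and $s\neq1$. The sign of $K(u)$ can now be read off from \eqref{K}.
\end{proof}

\subsubsection{Invariance under the flow}

Since $s(t)$ is continuous and never equals $1$, Lemma \ref{var} and the conservation laws have the following consequence.

\begin{corollary}
\label{inv}
Let $u$ be an odd solution satisfying \eqref{ME}. Then $K(u_0)\neq0$.
\begin{enumerate}
\item If $K(u_0)>0$, then $s(t)<1$ and $\|u(t)\|_{H^1}\lesssim1$ on $I$. In particular $I=\R$.
\item If $K(u_0)<0$, then $s(t)>1$ on $I$.
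\end{enumerate}
\end{corollary}

\subsection{Lemmas}

\subsubsection{Standard facts}

We use the following properties of a solution $u$ of \eqref{NLS}; see \cite{Caz03}.
\begin{itemize}
\item[(a)] On each compact subinterval of $I$, the solution depends continuously on its data in $H^1$. If $u_0\in H^3$, then $u\in C(I;H^3)\cap C^1(I;H^1)$. (Here we use that the nonlinearity is of class $C^4$, since $p>5$.)
\item[(b)] If $[T,T']\subset I$, the Strichartz estimate gives
\begin{align*}
	\|u\|_{L^4([T,T'];L^\infty)}\lesssim\|u(T)\|_2+\big\||u|^{p-1}u\big\|_{L^1([T,T'];L^2)}.
\end{align*}
\item[(c)] If $xu_0\in L^2$, then $Y(t):=\|xu(t)\|_2^2$ is of class $C^2$ on $I$, and $Y''(t)=8K(u(t))$ (Glassey \cite{Gla77}).
\end{itemize}

\subsubsection{No solution stays near the level $s=1$}

The next lemma is \eqref{A}. It serves both parts of the theorem.

\begin{lemma}
\label{escape}
Let $u$ be an odd solution on $[0,\infty)$ satisfying \eqref{ME}. Then
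\begin{align*}
	\int_0^\infty|1-s(t)|\,dt=\infty.
\end{align*}
\end{lemma}

\begin{proof}
Suppose that the integral is finite. For $L>0$, let $\chi_L(x):=\min\{1,\max\{0,x/L\}\}$. By the equation and \eqref{deficit},
\begin{align*}
	\frac d{dt}\int\chi_Lf^2\,dx=2\int\chi_L'fv\,dx\lesssim\frac{|1-s(t)|}L.
\end{align*}
Therefore
\begin{align}
\label{tight}
	\sup_{t\geq0}\int_L^\infty f(t)^2\,dx
	\lesssim\int\chi_L|u_0|^2\,dx+\frac1L\int_0^\infty|1-s(t)|\,dt\to0
	\quad\text{as }L\to\infty.
\end{align}
Choose $t_n\geq0$ with $s(t_n)\to1$. By \eqref{kin}, $\limsup_n\|f'(t_n)\|_2^2\leq k$, so a subsequence of $f(t_n)$ converges weakly in $H^1$ to some $g$. The functions $f(t_n)$ vanish on $(-\infty,0]$. Hence \eqref{tight} and Rellich's theorem make the convergence strong in $L^2$, and then in $L^{p+1}$ by the uniform $L^\infty$ bound. It follows that
\begin{align*}
	\|g\|_2=\|Q\|_2,\qquad s(g)=1,\qquad\|g'\|_2^2\leq k.
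\end{align*}
But $g$ vanishes on $(-\infty,0]$, so this contradicts the strict form of \eqref{GN}.
\end{proof}

\section{Coercivity of the interaction virial}
\label{sec3}

The goal of this section is \eqref{B}, which is Proposition \ref{morawetz} below.

\subsection{A weighted Gagliardo--Nirenberg inequality}

\begin{lemma}
\label{weighted}
Let $g\in H^1(\R)$ be nonnegative with $\|g\|_2=\|Q\|_2$. Let $V$ be a bounded Lipschitz function with $\inf V>0$. Then
\begin{align*}
	s(g)^{\alpha-1}\,\gamma\int Vg^{p+1}\,dx
	\leq\int\left(V(g')^2+\frac12V'gg'+\frac{(V')^2}{16V}g^2\right)dx.
\end{align*}
\end{lemma}

\begin{proof}
The map $\Phi(x):=\int_0^xV(y)^{-1/2}dy$ is a bi-Lipschitz bijection of $\R$. Define $h\in H^1(\R)$ by $h\circ\Phi=V^{1/4}g$. Changing variables, we get
\begin{align*}
	\|h\|_2=\|g\|_2,\qquad
	\|h\|_{p+1}^{p+1}=\int V^{1/\alpha}g^{p+1}\,dx,\qquad
	\|h'\|_2^2=\int V\Big(g'+\frac{V'}{4V}g\Big)^2dx.
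\end{align*}
The last integral is the right-hand side of the claim. Now apply H\"older's inequality for the measure $g^{p+1}dx$, then \eqref{Poh}, and then \eqref{GN} for $h$:
\begin{align*}
	\gamma\int Vg^{p+1}\,dx
	&\leq\gamma\left(\|h\|_{p+1}^{p+1}\right)^\alpha\left(\|g\|_{p+1}^{p+1}\right)^{1-\alpha}
	\\
	&=k\,s(h)^\alpha s(g)^{1-\alpha}
	\leq s(g)^{1-\alpha}\|h'\|_2^2.\qedhere
\end{align*}
\end{proof}

\subsection{The interaction virial identity}

Let $R\geq1$ and $\psi(x):=e^{-|x|/R}$. For $u\in H^1_{\odd}(\R)$, define
\begin{gather*}
	W:=\psi*f^2,\qquad
	b(x):=\int_{-\infty}^xW(y)\,dy,\qquad
	J(u):=\int bj\,dx,
	\\
	G(u):=\int_0^\infty\left(W|\partial_xu|^2+\frac14W'\partial_x|u|^2-\gamma W|u|^{p+1}\right)dx-\int(\psi*j)j\,dx.
\end{gather*}
Note that $0\leq b\leq2R\|f\|_2^2$. The lower limit $-\infty$ in the definition of $b$ is chosen so that the boundary term at $x=0$ has a favorable sign.

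\begin{lemma}
\label{identity}
For every odd solution $u$ and all $t_1<t_2$ in $I$,
\begin{align*}
	J(u(t_2))-J(u(t_1))\geq2\int_{t_1}^{t_2}G(u(t))\,dt.
\end{align*}
\end{lemma}

\begin{proof}
The map $u\mapsto(W,W',b)$ is continuous from $H^1_{\odd}$ to $(L^\infty)^3$, so $J$ and $G$ are continuous on $H^1_{\odd}$. By (a), we may therefore assume that $u\in C([t_1,t_2];H^3)$. For $x>0$, the equation gives the local conservation laws
\begin{align*}
	\partial_tf^2=-2\partial_xj,\qquad
	\partial_tj=-\partial_x\Theta,\qquad
	\Theta:=2|\partial_xu|^2-\frac12\partial_x^2|u|^2-2\gamma|u|^{p+1}.
\end{align*}
At $x=0$ we have $u=0$, and hence $j=\partial_x|u|^2=0$ and $\Theta=|\partial_xu|^2$. In particular the first law holds on all of $\R$, which gives $\partial_tb=-2\psi*j$. Integrating by parts on $(0,\infty)$, we obtain
\begin{align*}
	\frac d{dt}J(u(t))
	&=b(t,0)\Theta(t,0)+\int_0^\infty W\Theta\,dx-2\int(\psi*j)j\,dx
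	\\
	&=b(t,0)|\partial_xu(t,0)|^2+2G(u(t))\geq2G(u(t)).\qedhere
\end{align*}
\end{proof}

\subsection{Coercivity up to the threshold}

\begin{lemma}[Coercivity]
\label{coercivity}
There exists $R\geq1$, depending only on $p$, such that
\begin{align*}
	G(u)\gtrsim s^2(1-s)
\end{align*}
for all $u\in H^1_{\odd}(\R)$ satisfying \eqref{ME} and $s<1$.
\end{lemma}

\begin{proof}
Set
\begin{align*}
	H:=\int\left(W(f')^2+\frac12W'ff'\right)dx,\qquad
	Z:=\gamma\int Wf^{p+1}\,dx.
\end{align*}
By \eqref{polar} and the evenness of $\psi$,
\begin{align*}
	G(u)=H-Z+\frac12\iint\psi(x-y)\big(f(y)v(x)-f(x)v(y)\big)^2\,dx\,dy\geq H-Z.
\end{align*}
So it is enough to bound $H-Z$ from below.

\smallskip
{\bf Step 1.} We record three properties of $W$, with constants independent of $R\geq1$. First, $0<W\leq M(Q)$ and $|\psi'|=\psi/R$, so
\begin{align}
\label{W1}
	|W'|\leq M(Q)/R.
\end{align}
Second, $W'=2\psi*(ff')$. The Fourier transform of $\psi$ is positive, so $\int W'ff'\,dx\geq0$. The Cauchy--Schwarz inequality gives $(W')^2\leq4W\cdot(\psi*(f')^2)$. Therefore
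\begin{align}
\label{W2}
	\int\frac{(W')^2}Wf^2\,dx\leq4\int\big(\psi*(f')^2\big)f^2\,dx=4\int W(f')^2\,dx\leq4H.
\end{align}
Third, $\|f\|_{H^1}\lesssim1$ by \eqref{kin}, and $\psi\geq e^{-1}$ on $[-1,1]$. Hence
\begin{align*}
	f(x)^2\leq\int_x^{x+1}\left(f^2+2|ff'|\right)dy\lesssim\|f\|_{L^2(x,x+1)}\lesssim W(x)^{1/2}.
\end{align*}
Thus $Z\gtrsim\int f^{p+5}dx$. H\"older's inequality gives $(\int f^{p+1}dx)^{1+\alpha}\leq\|f\|_2^{2\alpha}\int f^{p+5}dx$, and $s^{1+\alpha}\geq s^2$. So there is $c_0=c_0(p)>0$ such that
\begin{align}
\label{W3}
	Z\geq c_0s^2.
\end{align}

\smallskip
{\bf Step 2.} Let $\tau>0$, and apply Lemma \ref{weighted} with $g=f$ and $V=W+\tau$. The constant $\tau$ contributes $\tau ks^\alpha$ to the left-hand side and $\tau\|f'\|_2^2$ to the right-hand side. By \eqref{deficit}, we get
\begin{align}
\label{key}
	s^{\alpha-1}Z\leq H+\tau k(1-s)^2+\frac1{16}\int\frac{(W')^2}{W+\tau}f^2\,dx.
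\end{align}
We choose $\tau$ according to the position of $s$ relative to $s_0:=(2/3)^{1/(1-\alpha)}$.

\smallskip
{\bf Case 1:} $s\leq s_0$, that is, $s^{\alpha-1}\geq3/2$. Let $\tau\to0$ in \eqref{key} and use \eqref{W2}. This gives $\frac32Z\leq\frac54H$, so
\begin{align*}
	H-Z\geq\frac15Z\geq\frac{c_0}5s^2(1-s).
\end{align*}

\smallskip
{\bf Case 2:} $s_0<s<1$. Take $\tau=1/(R(1-s))$. By \eqref{W1}, the last two terms of \eqref{key} add up to at most $C_0(1-s)/R$, where $C_0:=k+M(Q)^3/16$. Using \eqref{tangent} and \eqref{W3}, we obtain
\begin{align*}
	H-Z\geq(s^{\alpha-1}-1)Z-\frac{C_0(1-s)}R
	\geq(1-s)\left((1-\alpha)c_0s^2-\frac{C_0}R\right).
\end{align*}
Fix $R\geq1$ so large that $C_0/R\leq\frac12(1-\alpha)c_0s_0^2$. Then $H-Z\geq\frac12(1-\alpha)c_0s^2(1-s)$.
\end{proof}

\begin{proposition}
\label{morawetz}
Let $u$ be an odd solution satisfying \eqref{ME} and $K(u_0)>0$. Then
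\begin{align*}
	\int_\R s(t)^2(1-s(t))\,dt\lesssim1.
\end{align*}
\end{proposition}

\begin{proof}
By Corollary \ref{inv}, $u$ is global and $s(t)<1$. Take $R$ from Lemma \ref{coercivity}. By \eqref{deficit},
\begin{align*}
	|J(u(t))|\leq\|b\|_\infty\|f\|_2\|v\|_2\lesssim1.
\end{align*}
The claim now follows from Lemmas \ref{identity} and \ref{coercivity}.
\end{proof}

\section{Proof of scattering}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Assume \eqref{ME} and $K(u_0)>0$. By Corollary \ref{inv}, $u$ is global, $0<s(t)<1$, and $\|u(t)\|_{H^1}\lesssim1$.

\smallskip
{\bf Step 1.} We show that $\|u(t)\|_\infty\to0$ as $t\to\infty$. The equation gives $\|\partial_tu\|_{H^{-1}}\lesssim1$. Interpolating between $H^{-1}$ and $H^1$, we get
\begin{align*}
	|s(t)-s(t')|\lesssim\|u(t)-u(t')\|_2\lesssim|t-t'|^{1/2}.
\end{align*}
So $s^2(1-s)$ is uniformly continuous. It is integrable by Proposition \ref{morawetz}, and therefore tends to $0$ as $t\to\infty$. By continuity, either $s(t)\to0$ or $s(t)\to1$. In the second case, Proposition \ref{morawetz} gives $\int_0^\infty(1-s)\,dt<\infty$, which Lemma \ref{escape} forbids. Hence $s(t)\to0$, and
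\begin{align*}
	\|u(t)\|_\infty^{\frac{p+3}2}
	\lesssim\int|u(t)|^{\frac{p+1}2}|\partial_xu(t)|\,dx
	\lesssim s(t)^{1/2}\to0.
\end{align*}

\smallskip
{\bf Step 2.} For $T'\geq T$, put
\begin{align*}
	\varepsilon(T):=\sup_{t\geq T}\|u(t)\|_\infty,\qquad
	X(T'):=\|u\|_{L^4([T,T'];L^\infty)}.
\end{align*}
Since $\||u|^{p-1}u\|_2\leq\varepsilon(T)^{p-5}\|u\|_\infty^4\|u\|_2$ for $t\geq T$, the estimate (b) gives
\begin{align*}
	X(T')\leq C+C\varepsilon(T)^{p-5}X(T')^4
\end{align*}
with $C=C(p)$. By Step 1, we can fix $T$ so that $\varepsilon(T)^{p-5}(2C)^4<1$. Then $X$ never takes the value $2C$. As $X$ is continuous and $X(T)=0$, we conclude that $X(T')<2C$ for all $T'\geq T$. Consequently
\begin{align*}
	\int_T^\infty\big\||u|^{p-1}u\big\|_{H^1}\,dt
	\lesssim\int_T^\infty\|u\|_\infty^{p-1}\|u\|_{H^1}\,dt
	\lesssim\int_T^\infty\|u\|_\infty^4\,dt<\infty.
\end{align*}
By Duhamel's formula, $e^{-it\partial_x^2}u(t)$ converges in $H^1$ as $t\to\infty$.
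\end{proof}

\section{Proof of blow-up}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Assume \eqref{ME}, $K(u_0)<0$ and $xu_0\in L^2$, and suppose that $u$ exists on $[0,\infty)$. By Corollary \ref{inv} we have $s(t)>1$. Then (c) and \eqref{K} give
\begin{align*}
	Y''(t)=8K(u(t))\leq-16k(1-\alpha)(s(t)-1)<0.
\end{align*}
A nonnegative concave function on $[0,\infty)$ is nondecreasing, so $Y'\geq0$. Thus, for every $T>0$,
\begin{align*}
	16k(1-\alpha)\int_0^T|1-s(t)|\,dt\leq Y'(0)-Y'(T)\leq Y'(0).
\end{align*}
This contradicts Lemma \ref{escape}. Hence $u$ blows up at a finite positive time.
\end{proof}

\end{document}
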